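\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GP}{\mathrm{GP}}
\newcommand{\GPU}{\mathrm{GP}_{\mathrm{uniform}}}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{A Short Analysis of Randomized Fault-Tolerant Rumor Spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the task of sending a rumor to $n$ fully connected processors, some of which an adversary has crashed in advance. Doerr, Doerr, Moran, and Moran showed that the protocol of Gasieniec and Pelc, run along a random permutation, does this with $n-1$ messages and, with high probability, in $O(\log n)$ rounds, provided that a constant fraction of the processors work. We give a short direct proof, with slightly better bounds. It rests on two facts: the processors called from the lists containing a fixed entry form a sample without replacement, and each working one among them halves the list.

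The same argument gives their result on short messages without preprocessing. Here a table of random offsets takes the place of $k$-wise almost independent permutations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the rumor spreading problem, one processor of a network has a piece of information that all others must learn. In a complete network without faults, $\lceil\log n\rceil$ rounds and $n-1$ messages suffice. We are concerned with \emph{adversarial initial crashes}: before the protocol starts, an adversary switches off a set of processors, and the others discover this only by calling them. Protocols are known that keep the optimal number of messages and the optimal order of the running time in this setting. The purpose of this paper is to simplify the proof of this fact.

\subsection{Previous Results}

\paragraph{Whispering Protocols:}
In a whispering protocol the transmissions of each round form a matching. Gasieniec and Pelc~\cite{GP96} proposed one, denoted $\GP$, in which every informed processor works through a to-do list and gives half of it to each processor it reaches. It sends $n-1$ messages, but $f$ crashes can delay it by about $f$ rounds. Diks and Pelc~\cite{DP00} obtained $O(\log n)$ rounds and $O(n)$ messages deterministically, using expanders, synchronization, and a known bound on the fraction of crashes.

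Doerr, Doerr, Moran, and Moran~\cite{DDMM16} proved that it is enough to start $\GP$ with a randomly ordered list. The proof of this main theorem~\cite[Theorem~4.3]{DDMM16} has three stages. It analyzes an auxiliary wakeup model, couples that model with $\GP$ under independent failures, and passes to adversarial failures through monotonicity lemmas for execution trees and a further coupling. They then shorten the messages, either by storing permutations in advance~\cite[Theorem~5.2]{DDMM16} or, without preprocessing, by using the $k$-wise almost independent permutations of Kaplan, Naor, and Reingold~\cite{KNR09}; see~\cite[Theorem~6.4]{DDMM16}. We know of no other proof of these results.

\paragraph{Gossip-based Protocols:}
Calling independent random partners also takes logarithmic time~\cite{FG85,Pit87}, but it costs $\Theta(n\log n)$ messages. Grinshpon and Gurel-Gurevich~\cite{GG17} determined the optimal leading constant of the running time under independent crashes. Their protocols begin with random gossip and do not have linear message complexity.

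\subsection{Our Results}

We reprove the results of~\cite{DDMM16} listed above from first principles. The only probabilistic tool is a Chernoff bound for sampling without replacement, whose proof we include. Table~\ref{tab:comparison} compares the two treatments.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & \cite{DDMM16} & this paper\\
\midrule
fraction $p$ of working processors & $p>\varepsilon$ & $p>0$\\
rounds & $c(\lambda+1)/(p-\varepsilon)$ & $\lceil c\lambda/p\rceil$\\
probability of needing more & $\frac{n^3}{n^2-1}\,e^{-(c-1)^2(\lambda-1)/(2c)}$ & $(n-1)\,e^{-(c-1-\ln c)\lambda}$\\
intermediate failure models & wakeup, independent & none\\
short messages via & almost independent permutations & random offsets\\
\bottomrule
\end{tabular}
\caption{The first three rows give the bounds for $\GP$ along a uniformly random permutation. Here $\lambda=\lceil\log(n-1)\rceil$, $\varepsilon=\sqrt{\ln n/(n-1)}$, and $c>1$ is arbitrary.}
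\label{tab:comparison}
\end{table}

\paragraph{Direct Proof of the Main Theorem (Section~\ref{sec:main}):}
We fix one entry of the initial list and watch only the list that currently contains it. Following one element and counting the steps that shrink its subproblem is the textbook way to bound the depth of randomized quicksort; see, e.g.,~\cite{DP09}. The paths we follow are the \emph{dissemination paths} of~\cite[Section~6]{DDMM16}, where they serve to carry the already established time bound over to pseudorandom permutations. We observe that they yield the time bound itself.

\paragraph{Short Messages without Preprocessing (Section~\ref{sec:short}):}
We shift each residue class of list positions by its own random offset, and we cut lists at powers of two. The permutation is in essence a single Feistel round, a standard device (cf.~\cite{NR99}). The cutting rule makes every path meet many different offsets, and this is all the independence that the argument needs. The resulting protocol differs from the one in~\cite[Theorem~6.4]{DDMM16}, but it has all the properties asserted there.

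\section{Preliminaries}
\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\log$ is the binary logarithm. There are $n\ge2$ processors, and throughout
\[
 m:=n-1,\qquad \lambda:=\lceil\log m\rceil,\qquad \varphi(c):=c-1-\ln c .
\]

\subsection{The Model}

The processors have the commonly known names $0,\dots,m$, and processor~$0$ holds the rumor. A set $F\subseteq[m]$ of \emph{faulty} processors is fixed before any random choice is made. The others are \emph{working}, and we put $p:=1-|F|/m$. In one round, each informed processor may send one request. The request is \emph{successful} if its target is working, and then the rumor is transferred, possibly with some appended bits. The sender learns whether the request was successful. The running time is the last round in which some processor acts, and the number of messages is the number of requests.

\subsection{The Protocol of Gasieniec and Pelc}
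\label{sec:GP}

It is convenient to let the lists contain \emph{positions}, which a permutation $\pi$ of $[m]$ translates into processors. At the start, processor~$0$ has the list $(1,\dots,m)$ and all other lists are empty. In every round, the holder of each nonempty list $(j_1,\dots,j_k)$ deletes $j_1$ and sends a request to $\pi(j_1)$. We call this the \emph{request for $j_1$}. If it is successful, the sender keeps $(j_2,j_4,\dots)$ and hands $(j_3,j_5,\dots)$ to $\pi(j_1)$. Both new lists have length at most $k/2$.

The identity $\pi$ gives the protocol $\GP$. If processor~$0$ draws $\pi$ uniformly at random, we get the randomized protocol $\GPU$ of~\cite{DDMM16}.

A position is \emph{pending} until it is deleted. Each pending position lies in exactly one list, and this list is held by an informed working processor. Hence, whatever $\pi$ and $F$ are, each processor in $[m]$ receives exactly one request, all working processors are informed, and the protocol ends within $m$ rounds. The transmissions of a round form a matching, and no processor needs a clock or any knowledge of $p$.

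\subsection{Reminder: Sampling without Replacement}

The following bound is standard and goes back to Hoeffding~\cite{Hoe63}. For the main theorem we need only the case $p_r\in\{0,1\}$.

\begin{lemma}
\label{lem:chernoff}
Let $p_1,\dots,p_K\in[0,1]$ have average $q>0$. Draw $T\le K$ indices uniformly without replacement, and for each drawn index $r$ toss an independent coin with success probability $p_r$. If $c>1$ and $T\ge c\lambda/q$, then the number $S$ of successes satisfies
\[
 \Pr[S\le\lambda]\le e^{-\varphi(c)\lambda}.
\]
\end{lemma}

\begin{proof}
The numbers $a_r:=1-(1-1/c)p_r$ are positive and have average $a:=1-(1-1/c)q$. The expectation $\E[c^{-S}]$ is the average of $\prod_{r\in R}a_r$ over all $T$-subsets $R$ of $[K]$. By Maclaurin's inequality it is at most $a^T$. (Indeed, if $a_r<a<a_s$, replace these two numbers by $a$ and $a_r+a_s-a$. Their sum stays the same and their product grows, so the average over $R$ does not decrease. After at most $K$ such steps all numbers equal $a$.) Markov's inequality now gives
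\[
 \Pr[S\le\lambda]\le c^{\lambda}a^T\le\exp\bigl(\lambda\ln c-(1-1/c)qT\bigr)\le e^{-\varphi(c)\lambda}.\qedhere
\]
\end{proof}

\section{Adversarial Failures via a Single Path}
\label{sec:main}

In this section we bound the running time of $\GPU$ and then note what the bound gives for two related settings.

\subsection{The Running Time of the Randomized Protocol}

\begin{definition}
The \emph{path} of a position $j$ is the sequence $x_1,x_2,\dots$, where $x_t$ is the first entry of the list that contains $j$ at the start of round $t$. The path ends when $x_t=j$.
\end{definition}

\begin{observation}
\label{obs:path}
The path of $j$ has the following properties.
\begin{enumerate}
\item[(a)] Its entries are distinct. The outcomes of the requests for $x_1,\dots,x_t$ determine whether $x_{t+1}$ exists and, if so, its value.
\item[(b)] If $j$ is pending after round $t$, then at most $\lambda$ of the requests for $x_1,\dots,x_t$ are successful.
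\end{enumerate}
\end{observation}

\begin{proof}
Round $t$ deletes $x_t$, and the new list of $j$ depends only on the old one and on the outcome of the request for $x_t$. This gives (a). The initial list has length at most $2^\lambda$, lists never grow, and a success turns a list of length at most $2^d$ into lists of length at most $2^{d-1}$. After $s$ successes the list of $j$ thus has length at most $2^{\lambda-s}$. Since it contains $j$, we have $s\le\lambda$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $F\subsetneq[m]$ be any set of faulty processors, let $p=1-|F|/m$, and let $c>1$. With probability at least $1-m\,e^{-\varphi(c)\lambda}$, the protocol $\GPU$ terminates within $\lceil c\lambda/p\rceil$ rounds.
\end{theorem}

The probability is $1-o(1)$ whenever $\varphi(c)>\ln2$, for instance for $c=2.7$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T:=\lceil c\lambda/p\rceil$. The protocol always ends within $m$ rounds, so we may assume $T\le m$. Fix a position $j$. If its path has fewer than $T$ entries, extend it to $x_1,\dots,x_T$ by appending the smallest unused positions.

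Reveal $\pi(x_1),\dots,\pi(x_T)$ in this order. By Observation~\ref{obs:path}(a), the position $x_t$ is determined by the values revealed before and differs from $x_1,\dots,x_{t-1}$. So, given these values, $\pi(x_t)$ is uniform among the processors not yet revealed. In other words, $\pi(x_1),\dots,\pi(x_T)$ is a uniform sample from $[m]$ without replacement.

If $j$ is pending after round $T$, then the path was not extended, and by Observation~\ref{obs:path}(b) the sample contains at most $\lambda$ working processors. By Lemma~\ref{lem:chernoff}, with $K=m$ and $p_r$ the indicator of $r\notin F$, this has probability at most $e^{-\varphi(c)\lambda}$. A union bound over the $m$ positions finishes the proof.
\end{proof}

The main theorem of~\cite{DDMM16} follows by weakening both bounds.

\begin{corollary}[{\cite[Theorem~4.3]{DDMM16}}]
\label{cor:main}
Let $\varepsilon=\sqrt{\ln n/(n-1)}$, let $|F|<(n-1)(1-\varepsilon)$, and let $c>1$. Then $\GPU$ terminates within $\frac{c}{p-\varepsilon}(\lambda+1)$ rounds with probability at least
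\[
 1-\frac{n^3}{n^2-1}\exp\Bigl(-\frac{(c-1)^2}{2c}(\lambda-1)\Bigr).
\]
\end{corollary}

\begin{proof}
We have $p>\varepsilon$ and $\lceil c\lambda/p\rceil\le c(\lambda+1)/p$. Moreover, $m\le n^3/(n^2-1)$ and
$\varphi(c)=\int_1^c\frac{x-1}{x}\,dx\ge\int_1^c\frac{x-1}{c}\,dx=\frac{(c-1)^2}{2c}$.
\end{proof}

\subsection{Random Failures and Stored Permutations}

The next two corollaries contain Theorems~3.5 and~5.2 of~\cite{DDMM16}. They are not needed later. The second is obtained by the same union bound as in that paper.

\begin{corollary}
If each processor in $[m]$ is working independently with probability $p>0$, then the bound of Theorem~\ref{thm:main} holds for the deterministic protocol $\GP$.
\end{corollary}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main}, revealing the states of processors $x_1,\dots,x_T$. These are now independent coin tosses, so Lemma~\ref{lem:chernoff} applies with all $p_r=p$.
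\end{proof}

\begin{corollary}
Draw $N\in\omega(n/\log n)$ permutations of $[m]$ independently and uniformly. There is $\delta=o(1)$ such that, with probability at least $1-2^{-m}$, the following holds for all $F\subsetneq[m]$ at once: all but a $\delta$ fraction of the permutations lead to termination within $\lceil5\lambda/p\rceil$ rounds.
\end{corollary}

\begin{proof}
Let $\delta:=\max\{e/m,\,2m/(N\log m)\}$ and $d:=\lceil\delta N\rceil$. Fix $F$. As $e^{-\varphi(5)}<1/8$, each permutation is too slow with probability at most $m^{-2}$. So at least $d$ of them are too slow with probability at most $\binom Nd m^{-2d}\le(e/\delta)^dm^{-2d}\le m^{-d}\le4^{-m}$. There are fewer than $2^m$ sets $F$.
\end{proof}

\section{Short Messages via Random Offsets}
\label{sec:short}

A uniformly random permutation has a long description. But the proof of Theorem~\ref{thm:main} uses only $O(\log n)$ of its values at a time when $p$ is constant. We now define a protocol $\GP_K$ in which $K$ random numbers do the same job.

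Let $M:=2^\lambda$, so that $m\le M<2m$, and let $K\le M$ be a power of two. We add dummy names $m+1,\dots,M$ and regard them as faulty. A request to a dummy is not sent, but it takes one round. The initial list is $(1,\dots,M)$. The \emph{class} of a position or a name is its residue modulo $K$. Two further things change with respect to Section~\ref{sec:GP}.

\paragraph{The Permutation:}
Processor~$0$ draws $(u_1,\dots,u_K)\in[M]^K$ uniformly among the tuples whose entries lie in pairwise different classes. It defines $\pi\colon[M]\to[M]$ by
\[
 \pi(i+aK)\equiv u_i+aK\pmod M\qquad(i\in[K],\ 0\le a<M/K).
\]
This maps the class of $i$ bijectively onto the class of $u_i$, so $\pi$ is a permutation. Evaluating it takes one table lookup and one addition.

\paragraph{The Splitting Rule:}
All lists are intervals. Suppose that the request for the first entry of $(x,\dots,x+k-1)$ is successful and that $k\ge2$. Let $b$ be the largest power of two with $b<k$. The sender keeps $(x+1,\dots,x+b)$ and hands over $(x+b+1,\dots,x+k-1)$. For $k=1$ both lists are empty.

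Since $k\le2b$, both parts have length at most $b$, and $k\le2^d$ implies $b\le2^{d-1}$. Therefore Observation~\ref{obs:path} remains valid, with the same proof. As in Section~\ref{sec:GP}, the protocol informs all working processors with exactly $n-1$ requests, for every $F$. A message carries $u_1,\dots,u_K$ and the start and length of an interval, which makes $(K+2)\lambda$ bits in addition to the rumor.

\begin{theorem}
\label{thm:short}
Let $F\subsetneq[m]$, $p=1-|F|/m$, and $T=\lceil8\lambda/p\rceil$. If $K\ge2T$, then $\GP_K$ terminates within $2T$ rounds with probability at least $1-1/m$.
\end{theorem}

Each class that a path enters for the first time supplies a fresh random sample. The splitting rule guarantees that there are enough such classes.

\begin{lemma}
\label{lem:classes}
If $2T\le K$ and $j$ is pending after round $2T$, then the entries $x_1,\dots,x_{2T}$ of its path meet at least $T$ classes.
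\end{lemma}

\begin{proof}
Lists never grow. So there is $\tau\in\{0,\dots,2T\}$ such that the list of $j$ has more than $K$ entries at the start of rounds $1,\dots,\tau$, and at most $K$ entries at the start of rounds $\tau+1,\dots,2T$.

For $t<\tau$, the entry $x_{t+1}$ is $x_t+1$ or $x_t+b+1$, where $b\ge K$ is a power of two. Either way, $x_{t+1}\equiv x_t+1\pmod K$. As $\tau\le K$, the positions $x_1,\dots,x_\tau$ lie in different classes. So do $x_{\tau+1},\dots,x_{2T}$, because they are distinct members of an interval of length at most $K$. One of these two groups has at least $T$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $p_r$ be the fraction of working processors in class $r$. These fractions have average $q=pm/M>p/2$, so $T\ge4\lambda/q$.

Fix a position $j$. Call an entry of its path \emph{new} if no earlier entry lies in the same class, and let $y_1,\dots,y_T$ be the first $T$ new entries. If there are fewer, complete the sequence by repeatedly appending the smallest position in a class not yet used.

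Reveal $\pi(y_1),\dots,\pi(y_T)$ in this order. Revealing $\pi(i+aK)$ is equivalent to revealing $u_i$, and so determines $\pi$ on the whole class of $i$. By Observation~\ref{obs:path}(a), the values $\pi(y_1),\dots,\pi(y_{s-1})$ therefore determine the path up to its next new entry or its end. In particular they determine $y_s$, say $y_s=i+aK$. Given these values, $u_i$ is uniform on the union of the classes that contain none of them. The same is true of $\pi(y_s)$, since adding $aK$ permutes each class. Thus $\pi(y_s)$ lies in a uniformly random unused class $r$, and given $r$ it is working with probability $p_r$. This is the experiment of Lemma~\ref{lem:chernoff}.

Suppose that $j$ is pending after round $2T$. By Lemma~\ref{lem:classes}, all of $y_1,\dots,y_T$ occur among $x_1,\dots,x_{2T}$. By Observation~\ref{obs:path}(b), at most $\lambda$ of $\pi(y_1),\dots,\pi(y_T)$ are then working. Lemma~\ref{lem:chernoff} with $c=4$ bounds the probability of this by $(4/e^3)^\lambda\le4^{-\lambda}=M^{-2}$. Summing over the $M$ positions gives at most $1/M\le1/m$.
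\end{proof}

The running time in Theorem~\ref{thm:short} does not grow with $K$. So if $p$ is unknown, we can simply take $K$ generously.

\begin{corollary}[{\cite[Theorem~6.4]{DDMM16}}]
\label{cor:short}
Let $h\in\omega(\log^2n)$. There is a protocol without preprocessing that always informs all working processors with exactly $n-1$ messages, each carrying $O(h)$ bits besides the rumor. For every constant $\gamma<1$ and every set of at most $\gamma n$ faulty processors, it terminates in $O(\log n)$ rounds with probability $1-O(1/n)$. If $\gamma$ is known in advance, $O(\log^2n)$ extra bits per message suffice.
\end{corollary}

\begin{proof}
We may assume that $n$ is large, so that $p\ge p_0:=(1-\gamma)/2$. Use $\GP_K$, where $K$ is the largest power of two not exceeding $\min\{M,h/\lambda\}$. This choice does not involve $\gamma$. It gives $(K+2)\lambda=O(h)$ and $K\in\omega(\log n)$, so Theorem~\ref{thm:short} applies for large $n$. If $\gamma$ is known, let $K$ instead be the smallest power of two that is at least $2\lceil8\lambda/p_0\rceil$.
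\end{proof}

\section{Conclusions and Future Work}

The logarithmic running time of the randomized $\GP$ protocol comes from a count along one path: the path samples processors without replacement, and it cannot continue beyond $\lambda+1$ successes. This count needs no auxiliary failure model and no monotonicity of the running time. It also needs little randomness, which is why a table of offsets is enough.

It is asked in~\cite{DDMM16} whether $O(\log n)$ extra bits per message suffice without preprocessing. We have not addressed this question. Since $\GP_K$ spends all but $O(\log n)$ of its extra bits on the offsets, a natural next step is to generate them from a shorter seed.

\end{document}
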